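\documentclass[10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath, amssymb}
\usepackage{paralist}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Nec}{Nec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator*{\hocolim}{hocolim}

\def\vP{\vec{P}}
\def\vI{\vec{I}}
\def\vD{\vec{\Delta}}
\def\vPi{\vec{\Pi}}
\def\fC{\mathfrak{C}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cS{\mathcal{S}}
\def\bO{\mathbf{0}}
\def\bI{\mathbf{1}}
\def\bx{\mathbf{x}}
\def\by{\mathbf{y}}
\def\bz{\mathbf{z}}
\def\Z{\mathbb{Z}}
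\def\eps{\varepsilon}

\title{Spaces of directed paths on simplicial and cubical sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the space of d-paths between two vertices of an arbitrary simplicial set $X$ is homotopy equivalent to the nerve of the category of necklaces in $X$, and hence to the mapping space of the $(\infty,1)$--category generated by $X$. The equivalence respects concatenation, and there is a version for arbitrary endpoints. The same holds, after triangulation, for presheaves on any category of cubes and monotone maps that is compatible with faces. We deduce that Ziemia\'nski's cube chain model, known for pre-cubical sets, is valid for all cubical sets with degeneracies, with or without connections. For symmetric pre-cubical sets we determine exactly when it is valid.
\end{abstract}

\maketitle

\section{Introduction}

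A d-space \cite{Grandis} is a topological space $Y$ in which some paths are declared to be directed. When $Y$ is the state space of a concurrent program, the space $\vP(Y)_p^q$ of d-paths from $p$ to $q$ is its space of executions, and one would like to read off the homotopy type of this space from a combinatorial description of $Y$. Ziemia\'nski \cite[Theorem 7.6]{Z2}, extending \cite{Z1}, did this for a pre-cubical set $K$ with two vertices $\bO$, $\bI$: the space $\vP(K)_\bO^\bI$ is naturally weakly homotopy equivalent to the nerve of the category $\Ch(K)$ of cube chains.

This theorem has been sharpened in several ways. Paliga and Ziemia\'nski \cite{PZ} obtained a genuine homotopy equivalence for finite $K$. Gaucher \cite{G-Moore} proved that the space of tame d-paths on any pre-cubical set, with the $\Delta$--generated topology, has the homotopy type of a CW-complex. In \cite{G-Natural} he extended the model of tame natural d-paths to those presheaves on thick categories of cubes that are freely generated by pre-cubical sets. All these results rest on Raussen's length of d-paths \cite{Raussen}, which is locally constant on $\vP(K)_\bO^\bI$ and bounds the complexity of a d-path. No such function is available once a face of a cell may be degenerate. Already the directed sphere $\vI^2/\partial\vI^2$ has arbitrarily small non-constant directed loops \cite{Grandis}, and a compact family of d-paths may cross its 2--cell an unbounded number of times.

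In this paper we allow degenerate faces. We use the compact-open topology and make no finiteness assumptions. The results are as follows.
\begin{enumerate}
\item For every simplicial set $X$ with vertices $\bO,\bI$ there is a natural homotopy equivalence
\[
	|\Nec(X)|\xrightarrow{\;\simeq\;}\vP(X)_\bO^\bI,
\]
where $\Nec(X)$ is the category of necklaces from $\bO$ to $\bI$ (Theorem \ref{t:Main}). For endpoints that are not vertices, one replaces $X$ by an edgewise subdivision (Theorem \ref{t:Points}).
\item The topological category of d-paths between the vertices of $X$ is weakly equivalent to the rigidification $\fC(X)$ (Theorem \ref{t:Cat}). Thus every small $(\infty,1)$--category is a category of d-paths, and d-paths detect Joyal equivalences.
\item The same statements hold for a presheaf $K$ on any cube category (Definition \ref{d:CubeCat}), with $X$ its triangulation. Degeneracies, connections, symmetries and diagonals are all allowed. Moreover, $\vP(K)_\bO^\bI\simeq|\Ch(K)|$ whenever $K$ is flat (Theorem \ref{t:Cube}). All pre-cubical sets, and all cubical sets with or without connections, are flat.
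\item Some hypothesis is needed for the last equivalence. For a symmetric pre-cubical set it holds if and only if no cube of a cube chain is fixed by a non-trivial permutation (Proposition \ref{p:Sym}).
\end{enumerate}
As in \cite{Z2}, the d-paths on a geometric realization are the finite concatenations of d-paths in cells. The proof covers certain larger d-structures (Definition \ref{d:Adm}), but we make no claim about the completed d-structure considered in \cite{Z1}.

Necklaces and their relation to $\fC$ are due to Dugger and Spivak \cite{DS}. They were applied to undirected loop spaces in \cite{RZ} and to the rigidification of cubical sets in \cite{CLS}. In the presence of degeneracies, Weber and Ziemia\'nski \cite{WZ} computed the directed loop spaces of directed suspensions, and Krishnan \cite{Krishnan} proved cubical approximation theorems up to directed homotopy.

\subsubsection*{Organization of the paper and comparison with \cite{Z2}}

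The main theorem is stated in Section 3 and proved in Sections 3--5. From \cite{Z2} we take two ideas: to record a d-path by its progress functions, and to deform it by applying one monotone function to all coordinates at once. Tamification itself does not carry over, since progress functions may now appear, vanish, merge and split.

Instead, we draw the graphs of the progress functions in the square with axes time and height. Since they are non-decreasing, there is a descending staircase whose horizontal segments miss them (Section 4). The horizontal segments see only vertices, and each vertical segment lies in one simplex, so a staircase determines a necklace. For nearby d-paths this is only approximately true. We therefore enlarge $|\Nec(X)|$, without changing its homotopy type, so that the beads may vary continuously (Section 3). Staircases can be patched by taking maxima, and this gives an explicit homotopy inverse (Section 5). Sections 6 and 7 contain the applications, and Section 8 two topological lemmas. No result about d-paths on pre-cubical sets is used.

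\section{Preliminaries}

In this section we fix notation and state the facts about necklaces that will be needed. Throughout, $I=[0,1]$. Products carry the product topology unless stated otherwise, and posets are identified with their nerves.

\subsection{d-spaces}
\emph{A d-structure} on a space $Y$ is a set of paths $I\to Y$, called \emph{d-paths}, which includes the constant paths and is stable under concatenation and under precomposition with non-decreasing maps $I\to I$. \emph{A d-map} is a continuous map that preserves d-paths. In a quotient of a d-space, the d-paths are the finite concatenations of images of d-paths. The d-paths in the cube $\vI^n$ are the paths with non-decreasing coordinates.

\subsection{Geometric realization}
\emph{The directed $n$--simplex} is
\[
	\vD^n=\{\bx\in\vI^n\;|\; x^1\geq x^2\geq\dots\geq x^n\}.
\]
Its $i$--th vertex has $i$ coordinates equal to $1$ and the others equal to $0$. Simplicial operators act by deleting or repeating coordinates and by inserting $0$'s and $1$'s. The realization $|X|$ of a simplicial set $X$ is a quotient of $\coprod_n X[n]\times\vD^n$; the quotient d-structure will be called \emph{standard}. We write $[c;\bx]$ for the point represented by $(c,\bx)$, and $\vP(X)$ for $\vP(|X|)$.

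For a finite poset $P$, a point of $|P|$ is the same as a non-increasing right-continuous step function $[0,1)\to P$: its barycentric coordinates are the lengths of the steps. The point $\bx\in\vD^n$ corresponds to $h\mapsto\#\{j\;|\;x^j>h\}$, and monotone maps act by composition. Two facts follow.
\begin{itemize}
\item We have $|[1]^n|=I^n$, and monotone maps between the posets $[m]$ and $[1]^n$, or between two of the same kind, induce maps that preserve the coordinatewise order.
\item The realization of $(\Delta^n)^{\Delta^k}$ is the space of chains $\by_0\leq\dots\leq\by_k$ of points of $\vD^n$.
\end{itemize}

\subsection{Admissible d-structures}
Let $M$ be the monoid of non-decreasing continuous surjections $I\to I$, with the uniform metric. It is convex, and it acts on $|X|$, naturally in $X$ and fixing the vertices, by
\[
	\varphi\cdot[c;\bx]=[c;(\varphi(x^1),\dots,\varphi(x^n))]
\]
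(compare \cite{Drinfeld}). If $Z$ is compact Hausdorff and $\Phi:Z\times|X|\to M$ is continuous, then $(z,p)\mapsto\Phi(z,p)\cdot p$ is continuous, since this can be checked on simplices.

\begin{df}\label{d:Adm}
A d-structure on $|X|$ is \emph{admissible} if:
\begin{enumerate}[\normalfont ({A}1)]
\item it contains the standard one;
\item $\varphi\cdot\alpha$ is a d-path for every $\varphi\in M$ and every d-path $\alpha$;
\item for every d-path $\alpha$ there are finitely many non-decreasing continuous functions $f^1,\dots,f^d:I\to I$, called \emph{progress functions} of $\alpha$, such that each point $\alpha(t)$ can be written as $[c;\bx]$ with all coordinates of $\bx$ in $\{f^1(t),\dots,f^d(t)\}$.
\end{enumerate}
\end{df}

The standard d-structure is admissible. For (A3), cut $\alpha$ into pieces that come from simplices, and extend the coordinates of each piece to $I$ by constants. The extra generality is needed for cubical sets, because a d-path in a square may cross the diagonal infinitely often.

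\subsection{Necklaces}
A simplicial set is \emph{bi-pointed} if two vertices $\bO,\bI$ are chosen. \emph{A necklace} is a wedge $T=\Delta^{n_1}\vee\dots\vee\Delta^{n_l}$, where $l\geq 0$ and $n_i>0$, in which the last vertex of each simplex is glued to the first vertex of the next. The empty wedge is $\Delta^0$. The simplices are \emph{the beads} of $T$, and their first and last vertices are \emph{the joints}. We write $J_T\subseteq V_T$ for the ordered sets of joints and of vertices. A necklace is bi-pointed by its first and last vertex.

A necklace with $m+1$ vertices is a simplicial subset of $\Delta^m$, and every map of necklaces extends to these simplices. Hence points of $|T|\subseteq\vD^m$ have coordinates, and d-paths in $|T|$ are the paths with non-decreasing coordinates. The space $\vP(T)_\bO^\bI$ is contractible (Lemma \ref{l:Lattice}).

Let $\Nec$ be the category of necklaces, one from each isomorphism class, and bi-pointed maps. For a bi-pointed $X$, put
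\[
	\Nec(X)=\Nec\downarrow X,\qquad B(X)=|\Nec(X)|.
\]
As the base points vary, the nerves of the categories $\Nec(X)$, with the wedge as composition, form a simplicial category $\fC^{nec}(X)$ with objects $X[0]$. Let $\fC$ be the left adjoint of the homotopy coherent nerve \cite{Lurie}.

\begin{thm}[{\cite[Theorems 1.2--1.4]{DS}}]\label{t:DS}
The simplicial categories $\fC^{nec}(X)$ and $\fC(X)$ are joined by a natural zig-zag of weak equivalences. Both functors send Joyal equivalences to weak equivalences. Every simplex of $\fC(X)(\bO,\bI)$ lies in the image of $\fC(T)(\bO,\bI)$ for some object $T\to X$ of $\Nec(X)$.
\end{thm}

The next lemma is a form of the method of acyclic models.

\begin{lem}\label{l:Acyclic}
Let $F$ be a functor from bi-pointed simplicial sets to spaces. Every natural transformation $B\Rightarrow F$ defined on necklaces extends uniquely to all bi-pointed simplicial sets. If $F(T)$ is weakly contractible for every necklace $T$, then a natural transformation $B\Rightarrow F$ exists, and any two are homotopic through natural transformations.
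\end{lem}
\begin{proof}
A simplex $T_0\to\dots\to T_k\to X$ of $B(X)$ is the image of the \emph{tautological} simplex $T_0\to\dots\to T_k\xrightarrow{=}T_k$ of $B(T_k)$. So a natural transformation, on either category, amounts to a map $|\Delta^k|\to F(T_k)$ for each chain $T_0\to\dots\to T_k$ in $\Nec$, compatibly with faces and degeneracies. For non-degenerate chains we choose these maps by induction on $k$. At each step the map is prescribed on the boundary, and it extends because $F(T_k)$ is weakly contractible. Homotopies are built in the same way on $|\Delta^k|\times I$.
\end{proof}

The lemma applies to $F=B$, since $\Nec(T)$ has a terminal object. It also applies to $F=\vP(-)_\bO^\bI$ with the standard d-structures. We fix a natural transformation
\begin{equation}\label{e:Eps}
	\eps_X:B(X)\to\vP(X)_\bO^\bI.
\end{equation}

\section{Singular necklaces}

The main result is the following.

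\begin{thm}\label{t:Main}
For every bi-pointed simplicial set $X$ and every admissible d-structure on $|X|$, the map $\eps_X:|\Nec(X)|\to\vP(X)_\bO^\bI$ is a homotopy equivalence.
\end{thm}

Fix $X$ and an admissible d-structure. In this section we factor $\eps_X$ through a larger space $\hat B(X)$, which will be the target of the inverse map.

The evaluation $X^{\Delta^k}\times\Delta^k\to X$ associates to every $\sigma\in|X^{\Delta^k}|$ a map $\bar\sigma:\vD^k\to|X|$. The point $\bar\sigma(\by)$ depends continuously on $(\sigma,\by)$.

\begin{lem}\label{l:BarSigma}
The map $\bar\sigma$ is a d-map.
\end{lem}
\begin{proof}
Write $\sigma=[c;\bz]$ with $c:\Delta^m\times\Delta^k\to X$, so that $\bar\sigma(\by)=|c|(\bz,\by)$. The top simplices of $\Delta^m\times\Delta^k$ correspond to the shuffles of the two lists of coordinates. Along a d-path $\by(s)$, each difference $y^i(s)-z^j$ is non-decreasing. Hence $I$ splits into finitely many closed intervals on each of which a single shuffle puts the coordinates in order. On such an interval, $(\bz,\by(s))$ is a d-path in one simplex. Now apply (A1).
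\end{proof}

\begin{df}
\emph{A singular necklace} of shape $T$ is a family $\sigma=(\sigma_A)$ of points $\sigma_A\in|X^{A}|$, one for each bead $A$ of $T$, such that the maps $\bar\sigma_A$ glue to a bi-pointed map $\bar\sigma:|T|\to|X|$ that sends vertices to vertices. Let $E(T)\subseteq\prod_A|X^A|$ be the space of singular necklaces of shape $T$. By convention, $E(\Delta^0)$ is a point if $\bO=\bI$ and is empty otherwise.
\end{df}

A map of necklaces $\theta:U\to T$ sends each bead into a bead, so it induces a continuous map $\theta^*:E(T)\to E(U)$. Let $\hat B(X)$ be the homotopy colimit of this contravariant functor:
\[
	\hat B(X)=\Big(\coprod_{T_0\to\dots\to T_k}E(T_k)\times|\Delta^k|\Big)/\sim.
\]
Any $\sigma\in E(T)$ and $z\in B(T)$ determine a point $[\sigma,z]\in\hat B(X)$, and $[\theta^*\sigma,z]=[\sigma,B(\theta)(z)]$. This point depends continuously on $(\sigma,z)$ as long as $z$ stays in a finite subcomplex.

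Every bi-pointed simplicial map $T\to X$ is a singular necklace, which gives a map $j:B(X)\to\hat B(X)$. By Lemma \ref{l:BarSigma} and the naturality of $\eps$, there is a continuous map
\[
	\hat\eps:\hat B(X)\ni[\sigma,z]\mapsto\bar\sigma\circ\eps_T(z)\in\vP(X)_\bO^\bI,\qquad \hat\eps\circ j=\eps_X.
\]

\begin{prp}\label{p:J}
The map $j$ is a homotopy equivalence. If $X$ is a necklace, it is a homeomorphism.
\end{prp}
\begin{proof}
Let $X^{(m)}\subseteq X^{\Delta^m}$ consist of the maps $\Delta^n\times\Delta^m\to X$ that are constant on each $\{i\}\times\Delta^m$. It has the same vertices as $X$. Let $E'(T)$ be the realization of the simplicial set whose $m$--simplices are the bi-pointed maps $T\to X^{(m)}$.

Realization preserves finite limits of compactly generated spaces. So $E(T)$ is a disjoint union, over the possible images of the joints, of finite products of CW-complexes, and $E'(T)$ is the same space with the compactly generated topology. A finite product of CW-complexes has the homotopy type of a CW-complex \cite[Proposition 3]{Milnor}, so $E'(T)\to E(T)$ is a homotopy equivalence. Homotopy colimits preserve objectwise homotopy equivalences \cite{Vogt}. We may therefore replace $\hat B(X)$ by the homotopy colimit of $E'$, which is the realization of the simplicial space $[m]\mapsto B(X^{(m)})$.

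It now suffices to prove that each inclusion $\iota:X\to X^{(m)}$ induces an equivalence on $B$. By Theorem \ref{t:DS}, this holds if $\iota$ is a Joyal equivalence. Evaluation $e$ at $0\in\Delta^m$ satisfies $e\iota=\id$. The map $[m]\times[1]\ni(i,a)\mapsto ia\in[m]$ induces a homotopy $X^{(m)}\times\Delta^1\to X^{(m)}$ from $\iota e$ to $\id$ that is constant on vertices. Compose it with any map to a quasi-category. The result is a natural transformation whose components are identities, so it is invertible \cite[Corollary 3.5.12]{Cisinski}. Thus $\iota$ induces a bijection on isomorphism classes of functors to every quasi-category, as required.

If $X$ is a necklace, its simplices are determined by their vertices. Then $X^{(m)}=X$, and $E(T)$ is the discrete set of bi-pointed maps $T\to X$.
\end{proof}

Here is our source of singular necklaces. For $\nu_0\leq\dots\leq\nu_k$ in $M$ and $p=[c;\bx]\in|X|$, let
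\[
	\langle\nu_0,\dots,\nu_k\rangle p\in|X^{\Delta^k}|
\]
be the image, under $c:\Delta^n\to X$, of the chain $(\nu_0\cdot\bx\leq\dots\leq\nu_k\cdot\bx)\in|(\Delta^n)^{\Delta^k}|$. The action of $M$ commutes with simplicial operators, so this point is well defined and natural in $X$. Restriction to a face of $\Delta^k$ omits the corresponding $\nu_i$'s, and $\langle\nu\rangle p=\nu\cdot p$. If the $\nu_i$ depend continuously on $p\in|X|$, then so does $\langle\nu_0,\dots,\nu_k\rangle p$, as one checks on simplices.

\section{Staircases}

In this section we define staircases and show how to patch them.

Let $Q=\{0<1<2<\dots<\infty\}$. Fix closed intervals $H_n\subseteq(0,1)$ of positive length, for $n\in Q$, such that $H_m$ lies strictly above $H_n$ whenever $m<n$, and $H_0,H_1,H_2,\dots$ converge to $\frac12$. Let $\varphi_n\in M$ be equal to $0$ below $H_n$, to $1$ above $H_n$, and linear on $H_n$. At each point of $I$, either $\varphi_m=0$ or $\varphi_n=1$. Hence
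\begin{equation}\label{e:Order}
	\psi\circ\varphi_m\leq\psi'\circ\varphi_n\qquad\text{for all $m<n$ and $\psi,\psi'\in M$.}
\end{equation}
If no coordinate of $\bx$ lies in $H_n$, then $\varphi_n\cdot[c;\bx]$ is a vertex.

By Lemma \ref{l:Psi}, we can fix a continuous map $\Psi:|X|\to M$ such that the closed set
\[
	W=\{p\in|X|\;|\;\text{$\Psi(p)\cdot p$ is a vertex}\}
\]
is a neighborhood of the set of vertices.

\begin{df}
\emph{A staircase} $S$ consists of a rational number $\eta>0$ and a sequence of rational numbers $0=s^S_0\leq s^S_1\leq\dots$ that is eventually equal to $1$. For $0<n<\infty$ put
\[
	R_n^S=\begin{cases}[s^S_{n-1}-\eta,\,s^S_n+\eta]\cap I&\text{if $s^S_{n-1}<s^S_n$,}\\ \emptyset&\text{otherwise.}\end{cases}
\]
We say that $S$ \emph{avoids} a function $f:I\to I$ if $f(R^S_n)\cap H_n=\emptyset$ for all $0<n<\infty$. We say that $S$ \emph{fits} a path $\alpha$ in $|X|$ if $\varphi_n\cdot\alpha(R^S_n)\subseteq W$ for all $0<n<\infty$.
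\end{df}

The set $\cS$ of staircases is countable. One should picture $S$ as running at height $H_n$ from time $s^S_{n-1}$ to time $s^S_n$.

\begin{prp}\label{p:Avoid}
Any finitely many non-decreasing continuous functions $I\to I$ are avoided by a common staircase.
\end{prp}
\begin{proof}
We construct rational numbers $0=\tau_0<\dots<\tau_l=1$ and integers $0=n_0<\dots<n_l$ such that no function meets $H_{n_i}$ on $[\tau_{i-1},\tau_i]$. Suppose $\tau_{i-1}<1$ and $n_{i-1}$ are given. Call a function $f$ \emph{high} if $f(\tau_{i-1})>\frac12$, and \emph{low} otherwise. Choose $n_i>n_{i-1}$ so that $H_{n_i}$ lies strictly below $f(\tau_{i-1})$ for every high $f$. The high functions stay above $H_{n_i}$ from then on.

Let $g$ be the maximum of the low functions, or $0$ if there are none. If $g(1)<\min H_{n_i}$, put $\tau_i=1$ and stop. Otherwise, choose a rational $\tau_i\in(\tau_{i-1},1)$ with $\frac12<g(\tau_i)<\min H_{n_i}$. In this case the number of low functions drops, so the process ends.

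Put $s^S_n=\tau_i$ for $n_i\leq n<n_{i+1}$, where $n_{l+1}=\infty$. The intervals $H_n$ are closed, so any sufficiently small $\eta$ will do.
\end{proof}

\emph{A weight} is a finitely supported function $\lambda:\cS\to I$ with maximum $1$. It fits a path, or avoids a function, if every $S$ with $\lambda_S>0$ does. A family of weights indexed by a space is \emph{continuous} if each $\lambda_S$ is continuous and, near each point, only finitely many of them are not identically zero.

\begin{prp}\label{p:Weight}
There is a continuous family of weights $\lambda(\alpha)$, for $\alpha\in\vP(X)_\bO^\bI$, such that $\lambda(\alpha)$ fits $\alpha$.
\end{prp}
\begin{proof}
Choose a continuous $\chi:|X|\to I$ equal to $1$ on the vertices and to $0$ outside $W$. Enumerate $\cS=\{S_1,S_2,\dots\}$ and put
\[
	\mu_i(\alpha)=2^{-i}\min\{\chi(\varphi_n\cdot\alpha(t))\;|\;0<n<\infty,\ t\in R_n^{S_i}\}.
\]
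These functions are continuous, and $S_i$ fits $\alpha$ if $\mu_i(\alpha)>0$. If $S_i$ avoids a family of progress functions of $\alpha$, then $\mu_i(\alpha)=2^{-i}$. By (A3) and Proposition \ref{p:Avoid}, the continuous function $\mu=\max_i\mu_i$ is therefore positive. Take $\lambda_{S_i}=\max(0,2\mu_i/\mu-1)$. It vanishes where $\mu>2^{1-i}$, so the family is locally finite.
\end{proof}

Next we merge the staircases of a weight into one. For each $S$ and $0<n<\infty$, fix a continuous function $\kappa_n^S:I\to I$ that vanishes outside $R_n^S$ and equals $1$ on $[s^S_{n-1},s^S_n]$ if $s^S_{n-1}<s^S_n$. For a weight $\lambda$ and $r\in I$, define
\begin{align}
	t_n&=\max_S\,\min(s_n^S,a_S),\quad\text{where } a_S=\min(r,\max(0,2\lambda_S-1)), && 0\leq n<\infty,\label{e:T}\\
	u_n&=\max_S\,\min(1,2\lambda_S)\,\kappa_n^S(t_n), && 0<n<\infty.\label{e:U}
\end{align}
Then $0=t_0\leq t_1\leq\dots$, and for large $n$ we have $t_n=r$ and $u_n=0$. The merged staircase stays at height $H_n$ from time $t_{n-1}$ to time $t_n$, and is cut off at time $r$. The number $u_n$ will govern how the vertex seen at that height enters the necklace.

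\begin{prp}\label{p:Merge}
Let $0<n<\infty$.
\begin{enumerate}[\normalfont (a)]
\item If $t_{n-1}<t_n$, then $u_n=1$.
\item If $u_n>0$, then $[t_{n-1},t_n]\subseteq R_n^S$ for some $S$ with $\lambda_S>0$.
\end{enumerate}
\end{prp}
\begin{proof}
If $t_{n-1}=t_n$, then (b) follows from (\ref{e:U}). Assume that $t_{n-1}<t_n$, and let $S$ attain the maximum in (\ref{e:T}). Then
\[
	a_S\geq t_n>t_{n-1}\geq\min(s^S_{n-1},a_S).
\]
Hence $\lambda_S>\frac12$ and $s^S_{n-1}\leq t_{n-1}<t_n\leq s^S_n$, which gives both (a) and (b).
\end{proof}

\section{The homotopy inverse}

In this section we construct a map $g:\vP(X)_\bO^\bI\to\hat B(X)$ and prove Theorem \ref{t:Main}.

Consider necklaces $T$ with $V_T\subseteq Q$, first vertex $0$ and last vertex $\infty$. Such a necklace is determined by the pair $J_T\subseteq V_T$. We regard it as an object of $\Nec$ via the unique isomorphism. Associate to it the cube
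\[
	F_T=\{u\in I^{\{1,2,\dots\}}\;|\;\text{$u_n=1$ for $n\in J_T$, and $u_n=0$ for $n\notin V_T$}\}.
\]
The faces of $F_T$ are the cubes $F_U$ of the necklaces $U\subseteq T$, that is, those with $J_T\subseteq J_U\subseteq V_U\subseteq V_T$. Barycentric subdivision identifies $F_T$ with the realization of the poset of these necklaces. We get maps $z_T:F_T\to B(T)$, compatible with the inclusions $U\subseteq T$.

Let $\alpha\in\vP(X)_\bO^\bI$, let $\lambda$ be a weight that fits $\alpha$, and let $r\in I$. Define $t_n$ and $u=(u_n)$ by (\ref{e:T}) and (\ref{e:U}).

\begin{df}
A necklace $T$ as above \emph{carries} $(\alpha,\lambda,r)$ if:
\begin{enumerate}[\normalfont ({C}1)]
\item $u\in F_T$;
\item $t_{n-1}=t_n$ for all $n\notin J_T$;
\item $\varphi_n\cdot\alpha([t_{n-1},t_n])\subseteq W$ for all $n\in V_T\setminus\{0,\infty\}$.
\end{enumerate}
\end{df}

Let $T(u)$ be the necklace with joints $\{n\;|\;u_n=1\}\cup\{0,\infty\}$ and vertices $\{n\;|\;u_n>0\}\cup\{0,\infty\}$. By Proposition \ref{p:Merge}, it carries $(\alpha,\lambda,r)$. By (C1), it is contained in every other necklace that does.

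For $p\in|X|$, put
\[
	\nu_0(p)=\varphi_0,\qquad \nu_n(p)=\Psi(\varphi_n\cdot p)\circ\varphi_n\quad(0<n<\infty),\qquad\nu_\infty(p)=\varphi_\infty.
\]
By (\ref{e:Order}), these elements of $M$ increase with $n$. Suppose $T$ carries $(\alpha,\lambda,r)$, and let $A$ be a bead of $T$ with vertices $n_0<\dots<n_k$. By (C2), the numbers $t_n$ with $n_0\leq n<n_k$ have a common value $t_A$. This value is $0$ for the first bead and $r$ for the last one. Define
\begin{equation}\label{e:Sigma}
	\sigma_A=\langle\nu_{n_0}(p),\dots,\nu_{n_k}(p)\rangle p\in|X^A|,\qquad\text{where } p=\alpha(t_A).
\end{equation}

Let $n\in V_T\setminus\{0,\infty\}$. By (C3), the point $\nu_n(\alpha(t))\cdot\alpha(t)$ is a vertex for every $t\in[t_{n-1},t_n]$. By continuity, this vertex does not depend on $t$. Every bead $A$ containing $n$ has $t_A\in[t_{n-1},t_n]$, so $\bar\sigma_A$ sends $n$ to this vertex. Therefore the maps $\bar\sigma_A$ glue to a d-map $\bar\sigma:|T|\to|X|$, with $\bar\sigma(0)=\bO$ and $\bar\sigma(\infty)=\varphi_\infty\cdot\alpha(r)$. If $r=1$, then $\sigma=(\sigma_A)\in E(T)$. We put
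\begin{align*}
	\Gamma(\alpha,\lambda,r)&=\bar\sigma\circ\eps_T(z_T(u)) \in \vP(X)_\bO^{\varphi_\infty\cdot\alpha(r)},\\
	G_X(\alpha,\lambda)&=[\sigma,z_T(u)]\in\hat B(X)\qquad\text{(taking $r=1$)}.
\end{align*}
Clearly $\hat\eps(G_X(\alpha,\lambda))=\Gamma(\alpha,\lambda,1)$.

\begin{prp}\label{p:Cont}
The values of $\Gamma$ and $G_X$ do not depend on the choice of $T$. They vary continuously along every continuous family of triples $(\alpha,\lambda,r)$ in which $\lambda$ fits $\alpha$.
\end{prp}
\begin{proof}
Each bead $A'$ of $T(u)$ is a face of a bead $A$ of $T$, and $t_{A'}=t_A$. So $\sigma_{A'}$ is the restriction of $\sigma_A$. Also, $z_T(u)$ is the image of $z_{T(u)}(u)$. Hence $T$ and $T(u)$ give the same values.

Locally on the parameter space, only finitely many staircases have non-zero weight. So the functions $t_n$ and $u_n$ are continuous, and only finitely many necklaces $T(u)$ occur. For a fixed $T$, conditions (C1)--(C3) define a closed set of parameters, since $W$ is closed. On this set, $z_T(u)$ and all the $\sigma_A$ are continuous, and $z_T(u)$ stays in a finite subcomplex. Thus $\Gamma$ and $G_X$ are locally continuous on each member of a finite closed cover.
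\end{proof}

With $\lambda(\alpha)$ as in Proposition \ref{p:Weight}, define $g(\alpha)=G_X(\alpha,\lambda(\alpha))$.

\begin{prp}\label{p:Right}
The map $\hat\eps\circ g$ is homotopic to the identity of $\vP(X)_\bO^\bI$.
\end{prp}
\begin{proof}
By (A2), the d-paths $((1-s)\id+s\varphi_\infty)\cdot\alpha$ form a homotopy from the identity to $\alpha\mapsto\varphi_\infty\cdot\alpha$. Let $\alpha_r(t)=\alpha(r+(1-r)t)$, and consider the concatenation
\[
	\Gamma(\alpha,\lambda(\alpha),r)*(\varphi_\infty\cdot\alpha_r)\in\vP(X)_\bO^\bI.
\]
It is continuous in $(\alpha,r)$ by Proposition \ref{p:Cont}. For $r=0$, every point $p$ in (\ref{e:Sigma}) is the vertex $\bO$. So the first path is constant, and the second is $\varphi_\infty\cdot\alpha$. For $r=1$, the first path is $\hat\eps(g(\alpha))$ and the second is constant. The constant pieces are removed by a homotopy of reparametrizations.
\end{proof}

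To study the other composition, we apply the construction to d-paths that come from necklaces. If $U$ is a necklace and $\beta\in\vP(U)_\bO^\bI$, we say that a staircase or a weight \emph{avoids $\beta$} if it avoids all coordinates of $\beta$. For a fixed staircase, this is an open condition on $\beta$. It is preserved by maps of necklaces, since these only delete or repeat coordinates and insert $0$'s and $1$'s.

\begin{prp}\label{p:Natural}
Let $c:U\to X$ be an object of $\Nec(X)$, and let $\lambda$ avoid $\beta\in\vP(U)_\bO^\bI$. Then $\lambda$ fits both $\beta$ and $|c|\circ\beta$. Identifying $\hat B(U)$ with $B(U)$, we have
\[
	G_X(|c|\circ\beta,\lambda)=j\big(B(c)(G_U(\beta,\lambda))\big),
\]
whatever maps $\Psi$ are chosen for $U$ and $X$.
\end{prp}
\begin{proof}
If $\lambda_S>0$ and $t\in R_n^S$, then $\varphi_n\cdot\beta(t)$ is a vertex. This gives the first claim. Take $r=1$ and $T=T(u)$, and let $n$ be a vertex of a bead $A$ of $T$. Then $v_n=\varphi_n\cdot\beta(t_A)$ is a vertex of $U$. For $0<n<\infty$ this follows from Proposition \ref{p:Merge}(b), and for $n=0,\infty$ it holds because $\beta(t_A)$ is itself a vertex.

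Since $M$ fixes vertices, $(\psi\circ\varphi_n)\cdot\beta(t_A)=v_n$ for every $\psi\in M$. So, regardless of $\Psi$, formula (\ref{e:Sigma}) for $\beta$ gives the simplex $(v_n)_{n\in A}$ of $U$. By naturality of the bracket, the same formula for $|c|\circ\beta$ gives the image of this simplex under $c$. These simplices form a map $\theta:T\to U$, and both sides of the equation are equal to $[c\circ\theta,z_T(u)]$.
\end{proof}

Let $\pi:B(X)\to|\Nec|$ be induced by the forgetful functor.

\begin{prp}\label{p:Universal}
There is a continuous family of weights $\lambda'(w)$, for $w\in|\Nec|$, such that $\lambda'(\pi(y))$ avoids $\eps_U(y)$ for every necklace $U$ and every $y\in B(U)$.
\end{prp}
\begin{proof}
Let $O_S$ be the set of $w\in|\Nec|$ such that $S$ avoids $\eps_U(y)$ for all $U$ and all $y\in B(U)$ with $\pi(y)=w$. Suppose $w$ is an interior point of the non-degenerate simplex $T_0\to\dots\to T_k$, and let $\tilde w\in B(T_k)$ be its tautological lift. Every $y$ over $w$ is the image of $\tilde w$ under a map $T_k\to U$. Hence $w\in O_S$ if and only if $S$ avoids $\eps_{T_k}(\tilde w)$. By Proposition \ref{p:Avoid}, the sets $O_S$ cover $|\Nec|$.

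To see that $O_S$ is open, take a simplex $T_0\to\dots\to T_k$. Let $|\Delta^i|\subseteq|\Delta^k|$ be the face spanned by the first $i+1$ vertices, and let $y_i:|\Delta^i|\to B(T_i)$ be its tautological lift. By the previous paragraph, the preimage in $|\Delta^k|$ of the complement of $O_S$ is
\[
	\bigcup_{i=0}^k\{v\in|\Delta^i|\;|\;\text{$S$ does not avoid $\eps_{T_i}(y_i(v))$}\},
\]
which is closed. Since CW-complexes are paracompact, there is a locally finite partition of unity subordinate to $(O_S)$. Dividing it by its maximum gives $\lambda'$.
\end{proof}

\begin{prp}\label{p:Left}
The map $g\circ\eps_X$ is homotopic to $j$.
\end{prp}
\begin{proof}
For a necklace $U$, define
\[
	\gamma_U:B(U)\ni y\mapsto G_U(\eps_U(y),\lambda'(\pi(y)))\in B(U).
\]
This map is continuous by Proposition \ref{p:Cont}. It is natural in $U$ by Proposition \ref{p:Natural}, applied with a necklace in place of $X$. By Lemma \ref{l:Acyclic}, $\gamma$ extends to a natural transformation $B\Rightarrow B$, and $\gamma_X\simeq\id$.

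Every $y\in B(X)$ comes from some $B(U)$. So, by Proposition \ref{p:Natural}, the weight $\lambda'(\pi(y))$ fits $\eps_X(y)$, and
\[
	G_X(\eps_X(y),\lambda'(\pi(y)))=j(\gamma_X(y)).
\]
The weights
\[
	\max\big(\min(1,2-2s)\,\lambda(\eps_X(y)),\ \min(1,2s)\,\lambda'(\pi(y))\big),\qquad (y,s)\in B(X)\times I,
\]
form a continuous family, and they fit $\eps_X(y)$. Applying $G_X$ gives a homotopy from $g\circ\eps_X$ to $j\circ\gamma_X\simeq j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Main}]
By Proposition \ref{p:J}, $j$ has a homotopy inverse $j'$. Proposition \ref{p:Left} gives $j'g\,\eps_X\simeq j'j\simeq\id$. Proposition \ref{p:Right} gives $\eps_X\,j'g=\hat\eps\,jj'g\simeq\hat\eps g\simeq\id$.
\end{proof}

\section{Endpoints and concatenation}

Fix a simplicial set $X$ and an admissible d-structure on $|X|$. In this section we pass to arbitrary endpoints and then compare compositions.

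\emph{The $k$--fold edgewise subdivision} $\sd_kX$ is the composition of $X$ with the $k$--fold join $[m]\mapsto[m]*\dots*[m]$. For $\bx\in\vD^m$, let $D\bx$ be the list, in non-increasing order, of the numbers $(i+x^j)/k$ for $0\leq i<k$ and $1\leq j\leq m$, together with the numbers $i/k$ for $0<i<k$. The formula $[c;\bx]\mapsto[c;D\bx]$ defines a homeomorphism $D:|\sd_kX|\to|X|$ \cite[Lemma 1.1]{BHM}.

\begin{thm}\label{t:Points}
For any $p,q\in|X|$ there are $k\geq1$ and a homeomorphism $\psi\in M$ such that $\psi\cdot p$ and $\psi\cdot q$ are the images under $D$ of vertices $\bO$ and $\bI$ of $\sd_kX$. For any such choice, $\vP(X)_p^q$ is homotopy equivalent to $|\Nec(\sd_kX)|$.
\end{thm}
\begin{proof}
If every coordinate of $\by$ is $0$, $1$ or a coordinate of $\bz$, then $\by$ is the image of $\bz$ under a simplicial operator. So any point $[c';\by]$ can then be written as $[c;\bz]$. In particular, a point with all coordinates in $\frac1k\Z$ is the image of a vertex of $\sd_kX$. Since $p$ and $q$ have finitely many coordinates, suitable $k$ and $\psi$ exist. By (A2), $\psi$ acts as an isomorphism of d-spaces.

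By Theorem \ref{t:Main}, it remains to check that the d-structure pulled back along $D$ is admissible. Condition (A1) holds because $\bx\mapsto D\bx$ is monotone. Under $D$, the action of $\varphi$ becomes the action of the function $(i+x)/k\mapsto(i+\varphi(x))/k$, which gives (A2). Finally, let $f^1,\dots,f^d$ be progress functions of $\alpha$. By the first paragraph, the functions $\min(1,\max(0,kf^j-i))$, for $0\leq i<k$, are progress functions of $D^{-1}\circ\alpha$.
\end{proof}

Let $\vPi(X)$ be the category with objects $X[0]$ whose morphisms are Moore d-paths, that is, d-paths defined on intervals $[0,\ell]$ with $\ell\geq0$. Composition is concatenation. We regard $\vPi(X)$ as enriched in compactly generated spaces. Rescaling to $I$ is a natural weak homotopy equivalence $\vPi(X)(x,y)\to\vP(X)_x^y$.

\begin{thm}\label{t:Cat}
The topological categories $\vPi(X)$ and $|\fC(X)|$ are joined by a natural zig-zag of weak equivalences.
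\end{thm}
\begin{proof}
For vertices $x,y$, bi-point $X$ by $(x,y)$ and form, in compactly generated spaces,
\[
	\cH(X)(x,y)=\hocolim_{(T\to X)\in\Nec(X)}\vPi(T)(\bO,\bI).
\]
Wedges of necklaces and concatenation of Moore paths make $\cH(X)$ into a topological category. There are natural functors
\[
	|\fC^{nec}(X)|\xleftarrow{\;a\;}\cH(X)\xrightarrow{\;b\;}\vPi(X),
\]
both equal to the identity on objects. The spaces $\vPi(T)(\bO,\bI)$ are weakly contractible, so $a$ is a weak equivalence. In particular, $\cH(T)(\bO,\bI)$ is weakly contractible for every necklace $T$.

Lemma \ref{l:Acyclic} now gives a natural transformation $s:B\Rightarrow\cH(-)(\bO,\bI)$. It also shows that $as\simeq\id$ and that $bs$, followed by rescaling, is homotopic to $\eps$. So $s$ is a weak equivalence, and by Theorem \ref{t:Main} so is $b$. Theorem \ref{t:DS} completes the zig-zag.
\end{proof}

Recall that $\fC$ is a left Quillen equivalence from the Joyal model structure to simplicial categories, and that it preserves and reflects weak equivalences \cite[Theorem 2.2.5.1]{Lurie}. Hence we obtain the following.

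\begin{cor}
With the standard d-structures:
\begin{enumerate}[\normalfont (a)]
\item A simplicial map $X\to X'$ is a Joyal equivalence if and only if $\vPi(X)\to\vPi(X')$ is a weak equivalence.
\item Every small topological category is weakly equivalent to $\vPi(X)$ for some $X$.
\item If $X$ is a quasi-category, then $\vP(X)_x^y$ is homotopy equivalent to its mapping space from $x$ to $y$. In particular, for the nerve of a category $\mathcal C$, it is homotopy equivalent to the discrete set $\mathcal C(x,y)$.
\end{enumerate}
\end{cor}

\section{Cube chains}

In this section we apply Theorem \ref{t:Main} to cubical sets. Let $\square$ be the category whose objects are the posets $[1]^n$, for $n\geq0$, and whose morphisms are the composites of cofaces, which we call \emph{face maps}.

\begin{df}\label{d:CubeCat}
\emph{A cube category} is a category $\cA$ of monotone maps between the posets $[1]^n$ such that $\square\subseteq\cA$, and $f\in\cA$ whenever $\delta\circ f\in\cA$ for some face map $\delta$. \emph{An $\cA$--set} is a presheaf on $\cA$.
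\end{df}

Examples are $\square$ itself and the thick categories of \cite{G-Natural}. Every category of monotone maps that contains the face maps and the degeneracies is also an example, since face maps then have retractions. A monotone map $f$ from $[m]$ or $[1]^m$ to $[1]^n$ factors uniquely as a bi-pointed map followed by a face map, namely through the face $[f(\bO),f(\bI)]$. If $f\in\cA$, both factors lie in $\cA$.

Fix $\cA$, and let $\square^n_\cA$ be the representable $\cA$--set. \emph{The triangulation} $\Tr$ is the colimit-preserving functor that sends $\square^n_\cA$ to the nerve of $[1]^n$. An $\cA$--set $K$ and its triangulation have the same vertices. The space $|K|=|\Tr K|$ is a quotient of $\coprod_nK[n]\times\vI^n$, and we give it the quotient d-structure. For $\cA=\square$ this is the d-space of \cite{Z2}.

\begin{lem}\label{l:CubeAdm}
This d-structure on $|\Tr K|$ is admissible.
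\end{lem}
\begin{proof}
Every simplex of $\Tr K$ factors through a monotone map $[m]\to[1]^n$, whose realization is a d-map. This gives (A1). The monoid $M$ acts on $I^n$ coordinatewise, which gives (A2). A point of $I^n$ lies in a simplex in which its coordinates are the cubical coordinates, sorted. So the cubical coordinates of the pieces of a d-path, extended by constants, are progress functions.
\end{proof}

\emph{A wedge cube} is a bi-pointed $\cA$--set $C=\square^{n_1}_\cA\vee\dots\vee\square^{n_l}_\cA$, where $l\geq0$ and $n_i>0$; its \emph{length} is $\sum n_i$. For a bi-pointed $K$, the objects of \emph{the cube chain category} $\Ch(K)$ are the bi-pointed maps $C\to K$ from wedge cubes. Its morphisms are all bi-pointed maps over $K$.

Let $\cL_m(K)$ be the category of pairs $(c:\square^n_\cA\to K,\ \theta:[m]\to[1]^n)$ with $\theta$ monotone. Its morphisms are the maps of $\cA$ that commute with both entries. Its connected components are the $m$--simplices of $\Tr K$. Write $\cL(b)$ for the component corresponding to a simplex $b$.

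\begin{df}
An $\cA$--set $K$ is \emph{flat} if $|\cL(b)|$ is contractible for every simplex $b$ of $\Tr K$.
\end{df}

\begin{thm}\label{t:Cube}
Let $K$ be an $\cA$--set.
\begin{enumerate}[\normalfont (a)]
\item Theorems \ref{t:Main}, \ref{t:Points} and \ref{t:Cat} hold for the d-space $|K|$, with $X=\Tr K$.
\item If $K$ is bi-pointed and flat, then $\vP(K)_\bO^\bI$ and $|\Ch(K)|$ are joined by a natural zig-zag of homotopy equivalences.
\end{enumerate}
\end{thm}
\begin{proof}
Part (a) follows from Lemma \ref{l:CubeAdm}. For (b), let $\cE$ be the category of pairs $(C\to K,\ \theta:T\to\Tr C)$, consisting of a cube chain and an object of $\Nec(\Tr C)$. Its morphisms are the compatible pairs of maps $C\to C'$ over $K$ and $T\to T'$. Consider the functors
\[
	\Ch(K)\longleftarrow\cE\longrightarrow\Nec(\Tr K).
\]
The left one is a Grothendieck opfibration and the right one is a Grothendieck fibration. By Quillen's Theorem A \cite{Quillen} and part (a), it suffices to show that all their fibers are contractible. The fibers of the left one are the categories $\Nec(\Tr C)$. They are contractible by part (a) and Lemma \ref{l:Lattice}.

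Let $\cE_b$ be the fiber over $b:T\to\Tr K$, and let $b_1,\dots,b_l$ be the restrictions of $b$ to the beads. Let $\cL'(b_i)\subseteq\cL(b_i)$ be the full subcategory of pairs whose second entry is bi-pointed. Restricting a pair to the face spanned by its second entry is right adjoint to this inclusion. So $\cL'(b_i)$ is contractible. Forming wedges, with $0$--cubes omitted, defines a functor
\begin{equation}\label{e:Wedge}
	w:\cL'(b_1)\times\dots\times\cL'(b_l)\to\cE_b.
\end{equation}

We claim that $w$ has a right adjoint. Given an object $(C\to K,\theta)$ of $\cE_b$, the $i$--th bead of $T$ is sent into one cube of $C$, where it spans a face $C_i\subseteq C$. This gives an object $(C_i\to K,\theta_i)$ of $\cL'(b_i)$. A morphism from $w((C_i'\to K,\theta_i')_i)$ to $(C\to K,\theta)$ is a family of maps $C_i'\to C$ over $K$ that carry $\theta'_i$ to $\theta_i$. Each of them factors through one cube of $C$ and sends the extreme vertices of $C'_i$ to those of $C_i$. So it factors uniquely through $C_i$. This proves the claim, and hence $\cE_b$ is contractible.
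\end{proof}

Let $L$ be the left Kan extension from pre-cubical sets to $\cA$--sets. Call an $\cA$--set \emph{cellular} if it is obtained from $\emptyset$ by a transfinite sequence of pushouts of the maps $L\partial\square^n\to L\square^n=\square^n_\cA$.

\begin{prp}\label{p:Flat}
Cellular $\cA$--sets and their retracts are flat. If $\cA$ consists of all monotone maps, then every $\cA$--set is flat.
\end{prp}
\begin{proof}
Flatness means that the natural map from the nerve of $\cL_m(K)$ to the discrete set $(\Tr K)[m]$ is a weak equivalence for all $m$. This property passes to retracts. It holds for $K=\square^n_\cA$, where every component has a terminal object. Both sides preserve colimits in $K$. The nerve also preserves monomorphisms, since in each degree it is a disjoint union of copies of the sets $K[n]$.

Let $Y$ be a pre-cubical set. By the unique factorization through faces, $(LY)[k]$ is the set of pairs consisting of a cube $y\in Y[n]$ and a bi-pointed map $[1]^k\to[1]^n$ in $\cA$. Likewise, $(\Tr LY)[m]$ is the set of pairs consisting of $y\in Y[n]$ and a bi-pointed monotone map $[m]\to[1]^n$. Thus both sides send $L\partial\square^n\to\square^n_\cA$ to a monomorphism. By the gluing lemma, attaching $n$--cells preserves flatness provided that $L\partial\square^n$ is flat. Filtered colimits preserve flatness too. Since $L\partial\square^n$ is built from cells of dimension less than $n$, the first claim follows by induction on $n$.

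For the second claim, note that the poset $[m]$ is a retract of $[1]^m$. So $\cL_m(K)$ is a retract of the category of pairs $(\square^n_\cA\to K,\ [1]^m\to[1]^n)$. Every component of the latter has an initial object.
\end{proof}

All pre-cubical sets are cellular. So are all cubical sets with degeneracies and with no, one or both kinds of connections, by the Eilenberg--Zilber lemma for these cube categories \cite[Section 1]{DKLS}. This gives the following extension of \cite[Theorem 7.6]{Z2}.

\begin{cor}
For every bi-pointed pre-cubical set, cubical set, or cubical set with connections $K$, the spaces $\vP(K)_\bO^\bI$ and $|\Ch(K)|$ are naturally homotopy equivalent.
\end{cor}

Flatness cannot simply be dropped from Theorem \ref{t:Cube}(b).

\begin{prp}\label{p:Sym}
Let $\cA$ be generated by the face maps and the permutations of coordinates, and let $K$ be a bi-pointed $\cA$--set. The spaces $\vP(K)_\bO^\bI$ and $|\Ch(K)|$ are homotopy equivalent if and only if every cube $c\in K[n]$ that occurs in a cube chain has trivial stabilizer in $\Sigma_n$.
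\end{prp}
\begin{proof}
The bi-pointed maps of $\cA$ are the permutations. So each category $\cL'(b_i)$ in (\ref{e:Wedge}) is a connected groupoid. Its automorphism groups are contained in the stabilizers of cubes that occur in cube chains, or of vertices. If these stabilizers are trivial, the groupoids are contractible and the proof of Theorem \ref{t:Cube}(b) applies.

Otherwise, some cube chain, of length $n$ say, has an automorphism of prime order $\ell$. A morphism of cube chains preserves length and induces a bijection between the sets of coordinate directions. This defines a functor from the component of our chain to the group $\Sigma_n$, which is injective on $\Z/\ell$. The ring $H^*(\Z/\ell;\mathbb F_\ell)$ is a finitely generated module over $H^*(\Sigma_n;\mathbb F_\ell)$ \cite{Evens}, so the restriction map is non-zero in arbitrarily high degrees. Hence this component of $|\Ch(K)|$ has non-zero cohomology in arbitrarily high degrees.

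On the other hand, $\vP(K)_\bO^\bI\simeq|\fC(\Tr K)(\bO,\bI)|$, and we claim that every component of the latter space is finite-dimensional. Give the edge $v\leq v'$ of $[1]^k$ the length $\sum_i(v'^i-v^i)$. This descends to $\Tr K$ and is additive on $2$--simplices, so length is constant on the components of $\fC(\Tr K)(\bO,\bI)$. By (\ref{e:Wedge}), every necklace in $\Tr K$ factors through a cube chain. By Theorem \ref{t:DS}, the part of length $k$ is therefore covered by images of the simplicial sets $\fC(\Tr C)(\bO,\bI)$, where $C$ is a wedge cube of length $k$. There are finitely many such $C$, and each of these simplicial sets is finite. This proves the claim, so the two spaces are not homotopy equivalent.
\end{proof}

\begin{exa}
Let $\cA$ contain the degeneracies, and let $K=\square^n_\cA/L\partial\square^n$ with $n\geq2$. Then $|K|$ is the directed sphere $\vI^n/\partial\vI^n$. The only non-degenerate edge of $\Tr K$ is the diagonal, which is a composite of two collapsed edges. So a Joyal fibrant replacement of $\Tr K$ is a Kan complex, and the space of directed loops at the vertex is homotopy equivalent to $\Omega S^n$; compare \cite{WZ}. This connected space has homology in arbitrarily high degrees. By the last paragraph of the proof above, which applies equally to $\square$, it is not the path space of any bi-pointed pre-cubical set.
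\end{exa}

\section{Topological lemmas}

\begin{lem}\label{l:Lattice}
If $Y$ is the realization of a necklace or of a wedge cube, then $\vP(Y)_\bO^\bI$ is contractible.
\end{lem}
\begin{proof}
Embed $Y$ in a cube $I^m$ by giving each bead, or each cube, its own block of coordinates, with earlier blocks equal to $1$ and later blocks equal to $0$. Every point of a bead is below every point of the later beads. So $Y$ is closed under coordinatewise maximum, and its d-paths are the non-decreasing paths. Fix $\beta_0\in\vP(Y)_\bO^\bI$. The paths $t\mapsto\max(\beta(t),\beta_0(st))$, for $s\in I$, join $\beta$ to $\max(\beta,\beta_0)$. The paths $t\mapsto\max(\beta(st),\beta_0(t))$ join $\beta_0$ to the same path. Both homotopies are continuous in $\beta$.
\end{proof}

\begin{lem}\label{l:Psi}
For every simplicial set $X$ there is a continuous map $\Psi:|X|\to M$ such that $\Psi(p)\cdot p$ is a vertex for all $p$ in an open neighborhood $V$ of the set of vertices.
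\end{lem}
\begin{proof}
Let $n\geq1$. For $\bx\in\vD^n$, put $x^0=1$ and $x^{n+1}=0$, and let $m(\bx)$ be the smallest of the barycentric coordinates $x^i-x^{i+1}$. On the collar $N=\{\bx\;|\;m(\bx)\leq\frac{1}{2(n+1)}\}$, let $\rho:N\to\partial\vD^n$ be the radial projection from the barycenter.

For $\bx\in N\setminus\partial\vD^n$, let $\psi_\bx\in M$ be the function that sends each $x^i$ to $\rho(\bx)^i$ and is linear in between. For $\bx\in\partial\vD^n$, let $\psi_\bx=\id$. Then $\psi_\bx\cdot\bx=\rho(\bx)$. The map $\bx\mapsto\psi_\bx$ is clearly continuous off the boundary. It is continuous at boundary points because $\|\psi_\bx-\id\|=\max_i|x^i-\rho(\bx)^i|$.

We define $\Psi$, and open subsets $V_n$ of the $n$--skeleta, by induction. On vertices put $\Psi=\id$, and let $V_0=X[0]$. For a non-degenerate $c\in X[n]$ and $\bx\in N$, put
\[
	\Psi([c;\bx])=\Psi([c;\rho(\bx)])\circ\psi_\bx.
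\]
This agrees with the previous definition on the boundary, and it extends over the rest of $\vD^n$ because $M$ is convex. Let $V_n$ be the union of $V_{n-1}$ and all such points $[c;\bx]$ with $m(\bx)<\frac1{2(n+1)}$ and $[c;\rho(\bx)]\in V_{n-1}$. For these points,
\[
	\Psi([c;\bx])\cdot[c;\bx]=\Psi([c;\rho(\bx)])\cdot[c;\rho(\bx)]
\]
is a vertex by the inductive hypothesis. The set $V_n$ is open in the $n$--skeleton and meets the $(n-1)$--skeleton in $V_{n-1}$. Hence $V=\bigcup_nV_n$ is open in $|X|$.
\end{proof}

\end{document}
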